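# Orbital perturbations by a massive ring in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the long-term perturbations of a Keplerian orbit by a thin homogeneous circular ring. The calculation is of first order in the ring's mass and uses no expansion in the eccentricity or in the ratio of the sizes. For a coplanar orbit, the pericenter precession is a finite bilinear expression in complete elliptic integrals. One formula covers an inner ring, an outer ring and a ring crossed by the orbit. We prove that the precession is always prograde in the first two cases and always retrograde in the third. For an inclined orbit that stays inside or outside the ring's radius, every coefficient of $\sin^{2k}I$, $k\ge1$, in the averaged potential has the same finite form. We combine these coefficients into a series that converges at all inclinations, with an explicit error bound. For a ring at 1 au, the exact precessions of Mars and Venus are 1.7 and 2.1 times their fourth-order values. The limit on the mass of that ring falls from $8.8\times10^{-7}\,m_\oplus$ to $5.3\times10^{-7}\,m_\oplus$ with unchanged data, and to $2.7\times10^{-7}\,m_\oplus$ with the EPM2011 ephemerides.

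*Keywords:* Celestial Mechanics – Perturbation Methods – Interplanetary Dust – Asteroid Belt

## 1. Introduction

A circular ring is the usual dynamical model for circumsolar dust bands, for the small main-belt asteroids [2] and for the Trans-Neptunian Objects (TNOs). By Gauss's averaging theorem it also represents a planet on a circular orbit, and any flat axisymmetric disc is a superposition of rings.

Iorio [1] derived the long-term rates of the elements of a particle perturbed by such a ring, through the fourth power of the ratio of the radii. He used them to limit the masses of several Solar System rings. The truncation is least accurate when the ring is close to the orbit, which is where the limits are strongest.

The other treatments known to us rely on quadratures or infinite series. Gauss's method performs one average analytically and the other numerically [3], and the averaged equations have been extended to crossing orbits [4]. Laskar and Boué [5] gave the multipole series to any order. Aksenov [6] and Krasil'nikov and Dobroslavskiy [7] obtained further series for the doubly averaged restricted problem. Mogavero [8] recast the expansion in small eccentricities and inclinations in vector form. The closest recent work is that of Alnajjarine, Laskar and Mogavero [9]. Their planar expansion allows both orbits to be eccentric, and its terms are exact in the eccentricities and in the ratio of the axes. However, each secular term beyond the zeroth is itself an infinite sum, and convergence is assessed numerically.

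For the circular ring, we obtain three results which, to our knowledge, are new:

1. The exact coplanar precession in finite form, for every eccentricity and ring radius, eq. (21).
2. Its sign in every configuration, eq. (27). This includes crossing orbits, to which the multipole series does not apply.
3. A finite form for every inclination coefficient, eq. (15), and a series built from them that converges at all inclinations, eqs. (19)–(20).

The summation in Section 3.3 rests on a formula of Bailey [10]. Equivalent product identities are known for generating functions of Legendre polynomials [11] and for the Green function of an anisotropic cubic lattice [12], so we claim no novelty for that identity. Our contribution is to reduce the ring problem to it.

Section 2 lists the rings and the data, and Section 3 contains the general calculation. Sections 4, 5 and 6 treat inner, outer and crossed rings. Section 7 summarizes the results.

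We do not treat eccentric rings, or inclined orbits whose radial range contains the ring's radius. The drift of the mean anomaly, unlike the other rates, still needs one quadrature.

## 2. Annular matter distributions and planetary data

We consider the rings of [1]: possible circumsolar rings at 0.02 and 0.13 au, a ring at 1 au, the minor asteroids at 2.80 or 3.14 au, and the TNOs at 43 au. Only gravity enters, so the matter need not be baryonic.

From the INPOP10a supplementary perihelion precessions [13], Iorio allowed a ring to contribute at most 0.5, 1.7, 0.11 and 0.8 milliarcseconds per century (mas cty⁻¹) for Mercury, Venus, Mars and Saturn. We keep these allowances to isolate the effect of the new formulas. For Mars we also use the EPM2011 value $-0.020\pm0.037$ mas cty⁻¹ [14]. The EPM2017 release gave formal errors but no supplementary precessions [15].

Such limits are at the $1\sigma$ level, and they assume that other fitted parameters did not absorb the signal. For a ring already modeled in the ephemeris, they constrain only the error in its adopted mass.

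## 3. Calculation of the averaged potential for a generic orientation

### 3.1 The potential and the planetary equations

The ring has mass $m_{\rm r}$ and radius $R$, and is centered on a body of mass $M$. The elements $a,e,I,\Omega,\omega,\mathcal M$ refer to the ring's plane, and $\varpi=\Omega+\omega$. The mean motion is $n$, and the true and eccentric anomalies are $f$ and $E$. We set

$$c=ae,\quad \eta=\sqrt{1-e^2},\quad b=a\eta,\quad q=a-c,\quad Q=a+c,\quad \epsilon=n\,m_{\rm r}/M .$$

We assume $0<e<1$, with circular orbits obtained as limits. Partial derivatives treat $a$ and $b$ as independent.

Let $\mu=\sin I\sin(\omega+f)$ be the sine of the particle's latitude. The potential is $-Gm_{\rm r}\Phi$, where the binomial series gives

$$\Phi=\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{\sqrt{r^2+R^2-2rR\sqrt{1-\mu^2}\cos\varphi}}=\frac{F\big(\kappa(1-\mu^2)\big)}{\sqrt{r^2+R^2}} .\tag{1}$$

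Here $F(y)={}_2F_1(\tfrac14,\tfrac34;1;y)$ and $\kappa=4r^2R^2/(r^2+R^2)^2$. In the ring's plane, $\Phi$ reduces to

$$\phi(r)=\frac{2}{\pi r_>}\mathsf K\!\left(\frac{r_<}{r_>}\right)=\sum_{\ell\ge0}P_\ell(0)^2\frac{r_<^\ell}{r_>^{\ell+1}} ,\tag{2}$$

where $r_<$ and $r_>$ are the smaller and the larger of $r$ and $R$. The complete elliptic integrals $\mathsf K,\mathsf E$ take the modulus as argument. With $\vartheta=r\,d/dr$, the series shows that on either side of the ring

$$R^2\vartheta^2\phi=r^2(\vartheta+1)^2\phi .\tag{3}$$

Angular brackets will denote the average over $E$, with $r=a-c\cos E$. The time average of $\Phi$ is $H/a$, where

$$H=\langle r\Phi\rangle .\tag{4}$$

The Lagrange equations [16] then give the long-term rates

$$\begin{aligned}
&\dot a=0,\qquad \dot e=-\epsilon\frac{\eta}{e}\,\partial_\omega H,\qquad \dot I=\epsilon\frac{\cot I}{\eta}\,\partial_\omega H,\qquad \dot\Omega=\frac{\epsilon\,\partial_IH}{\eta\sin I},\\
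&\dot\varpi=\epsilon\left(-a\,\partial_bH+\frac{\tan(I/2)}{\eta}\,\partial_IH\right),\qquad \dot{\mathcal M}-n=\epsilon\,(2H-2\mathcal DH+b\,\partial_bH),
\end{aligned}\tag{5}$$

with $\mathcal D=a\partial_a+b\partial_b$.

To write $H$ in another frame, substitute $\sin I\sin\omega=\hat{\mathbf k}\cdot\hat{\mathbf e}_1$ and $\sin I\cos\omega=\hat{\mathbf k}\cdot\hat{\mathbf e}_2$. Here $\hat{\mathbf k}$ is the ring's normal, and $\hat{\mathbf e}_1,\hat{\mathbf e}_2$ point towards $f=0$ and $f=\pi/2$.

### 3.2 Averaging rules

We will express the rates through the single function

$$W(a,b)=\langle\phi\rangle .$$

Let $g(r)$ and $h(r)$ be smooth. We have $\partial_ar=1-(a/c)\cos E$ and $\partial_br=(b/c)\cos E$. Integration by parts gives $\langle h\cos E\rangle=-c\langle h'\sin^2E\rangle$. Therefore

$$-\frac1b\,\partial_b\langle rg\rangle=-\frac1c\langle(rg)'\cos E\rangle=\langle(rg)''\sin^2E\rangle=\partial_a\langle g\rangle .\tag{6}$$

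The second equality uses $h=(rg)'$. For the last one, write $(rg)'=g+rg'$ and use $h=g$, which turns the second expression into $\langle g'[1-(a/c)\cos E]\rangle$.

We also have

$$\langle\vartheta g\rangle=\mathcal D\langle g\rangle,\qquad \langle g'\rangle=\mathcal L_-\langle g\rangle,\qquad \langle r(\vartheta+1)g\rangle=\mathcal L_+\langle g\rangle,\tag{7}$$

where

$$\mathcal L_-=\partial_a+\frac ab\,\partial_b,\qquad \mathcal L_+=a(\mathcal D+1)+c^2\partial_a .$$

The first two rules follow from $\mathcal Dr=r$ and $\mathcal L_-r=1$. The third is the sum of $a(\mathcal D+1)\langle g\rangle=\langle a(rg)'\rangle$ and $c^2\partial_a\langle g\rangle=\langle(r-a)(rg)'\rangle$, which comes from eq. (6).

### 3.3 The basic average in closed form

Define two angles by the principal values of

$$\sin A=\frac{2aR}{R^2+b^2},\qquad \sin B=\frac{2bR}{R^2+b^2}.\tag{8}$$

Then $\cos^2A=(R^2-q^2)(R^2-Q^2)/(R^2+b^2)^2$. For $R<q$ or $R>Q$ we thus have $0<B<A<\pi/2$. For $q<R<Q$ we take $A=\pi/2+i\tau$, with $\cosh\tau=2aR/(R^2+b^2)$.

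Let $\Psi(\theta)=F(\sin^2\frac\theta2)$, which is holomorphic for $|\mathrm{Re}\,\theta|<\pi$. Comparing eqs. (1) and (2) at $r/R=k=\tan(\theta/4)$, and differentiating, gives

$$\Psi(\theta)=\frac{2\,\mathsf K(k)}{\pi\cos(\theta/4)},\qquad \Psi'(\theta)=\frac{1}{2\pi\sin(\theta/4)}\left[\frac{\mathsf E(k)}{\cos(\theta/2)}-\mathsf K(k)\right].\tag{9}$$

The hypergeometric equation becomes $\Psi''+\cot\theta\,\Psi'=\frac3{16}\Psi$.

*Large $R$.* Laplace's integral $\langle r^\ell\rangle=b^\ell P_\ell(a/b)$ gives

$$W=\sum_{\ell\ge0}P_\ell(0)^2\,\frac{b^\ell P_\ell(a/b)}{R^{\ell+1}}\qquad(R>Q).\tag{10}$$

This is a convergent power series in $(a,b)$ near the origin. It therefore suffices to sum it on the unphysical set $a=b\cos J$, with $J$ real and $b$ small.

By the addition theorem, it is there the mean inverse distance between two concentric circles of radii $b$ and $R$, inclined by $J$. With longitudes $\varphi,\psi$ counted from their common node, the squared distance is

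$$(R^2+b^2)\,[1-\xi_+\cos(\varphi-\psi)+\xi_-\cos(\varphi+\psi)],\qquad \xi_\pm=\tfrac12(\sin A\pm\sin B).$$

The angles $\varphi\mp\psi$ are independent and uniform modulo $2\pi$. Binomial expansion gives

$$\sqrt{R^2+b^2}\;W=\sum_{j,k\ge0}\frac{(\frac14)_{j+k}(\frac34)_{j+k}}{j!^2\,k!^2}\,\xi_+^{2j}\xi_-^{2k}=F_4(\tfrac14,\tfrac34;1,1;\xi_+^2,\xi_-^2),$$

where $F_4$ is Appell's function. Bailey's formula [10] states that, for small $x,y$,

$$F_4\big(s,1-s;1,1;x(1-y),y(1-x)\big)={}_2F_1(s,1-s;1;x)\,{}_2F_1(s,1-s;1;y).\tag{11}$$

Since $\xi_\pm=\sin\frac{A\pm B}2\cos\frac{A\mp B}2$, it applies with $x=\sin^2\frac{A+B}2$ and $y=\sin^2\frac{A-B}2$. The sum is $\Psi(A+B)\Psi(A-B)$.

*All $R>b$.* Introduce

$$\hat\phi(r;R)=\frac2\pi\int_0^{\pi/2}(R^2-r^2\sin^2\psi)^{-1/2}\,d\psi .$$

It equals $\phi$ for $R>r$. When $R$ tends from above the real axis to a positive value less than $r$, its real part comes from $\sin\psi<R/r$. The substitution $r\sin\psi=R\sin\chi$ shows that this part is again $\phi$.

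In the region $|R|>b$, $0<\arg R<\pi/2$, the sines in eq. (8) are not real. Hence $A$ and $B$ are holomorphic there, with $|\mathrm{Re}(A\pm B)|<\pi$. The identity

$$\langle\hat\phi\rangle=(R^2+b^2)^{-1/2}\,\Psi(A+B)\Psi(A-B)$$

therefore extends from large $R$ to the whole region.

Now let $\mathrm{Im}\,R\to0$ and take real parts. The integrand is dominated by its modulus at $\mathrm{Im}\,R=0$. That modulus is integrable over $(\psi,E)$, because its $\psi$-integral is only logarithmically singular at $r=R$.

*All $R\le b$.* Symmetry and homogeneity give $\phi(r;b^2/R)=(R/r)\,\phi(b^2/r;R)$. Also $df=(b/r)\,dE$ and $b^2/r=a+c\cos f$. Replacing $R$ by $b^2/R$ therefore multiplies $W$ by $R/b$. It has the same effect on $(R^2+b^2)^{-1/2}$, and it leaves $A$ and $B$ unchanged. The case $R=b$ follows by continuity.

Thus, for every $R>0$,

$$W=\frac{\mathrm{Re}\,[\Psi(A+B)\,\Psi(A-B)]}{\sqrt{R^2+b^2}} .\tag{12}$$

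### 3.4 The dependence on the inclination

In the rest of Section 3 we assume $R<q$ or $R>Q$. Write $\Phi=\sum_k\phi_k(r)\mu^{2k}$. Laplace's equation, $\vartheta(\vartheta+1)\Phi+\partial_\mu[(1-\mu^2)\partial_\mu\Phi]=0$, gives

$$(2k+2)(2k+1)\,\phi_{k+1}=-(\vartheta-2k)(\vartheta+2k+1)\,\phi_k .$$

For small $S=\sin^2I$ we therefore have $H=\sum_kH_kS^k$, with

$$H_k=\frac{(-1)^k}{(2k)!}\big\langle r\sin^{2k}(\omega+f)\,\Lambda_k(\vartheta)\phi\big\rangle,\qquad \Lambda_k(x)=\prod_{i=0}^{k-1}(x-2i)(x+2i+1).\tag{13}$$

Terms odd in $f$ average to zero, and $\cos f=(b^2/r-a)/c$. Hence $H_k$ is a finite combination of the averages $\langle r^{-j}\Lambda_k(\vartheta)\phi\rangle$ with $-1\le j\le2k-1$. We now reduce each of them to $W$, for $k\ge1$.

Let $j\ge1$, and let $p$ be a polynomial vanishing at every even integer in $[0,j-1]$, as $\Lambda_k$ does. Since $p(0)=0$, there are a constant $u$ and a polynomial $s$ with

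$$p(x)=u\,x(x-1)\cdots(x-j+1)+x^2s(x).$$

Using $\vartheta(\vartheta-1)\cdots(\vartheta-j+1)=r^j\,d^j/dr^j$ and eqs. (3) and (7), we find

$$\langle r^{-j}p(\vartheta)\phi\rangle=u\,\mathcal L_-^{\,j}W+R^{-2}\langle r^{2-j}\tilde p(\vartheta)\phi\rangle,\qquad \tilde p(x)=(x+1)^2s(x+2).\tag{14}$$

The polynomial $s$ vanishes at the even integers in $[2,j-1]$. So $\tilde p$ vanishes at those in $[0,j-3]$, and the step can be repeated until $j=0$ or $j=-1$.

For $j=0$ the average is $p(\mathcal D)W$. For $j=-1$, both $\Lambda_k$ and $\tilde p$ have the form $(x+1)p_1(x)$, and the average is $\mathcal L_+p_1(\mathcal D)W$.

Each $H_k$ with $k\ge1$ is thus a finite combination of derivatives of $W$. The derivatives of $A$ and $B$ are algebraic functions, as is $\cot(A\pm B)$. The differential equation of $\Psi$ removes its higher derivatives. We conclude that

$$\boxed{\,H_k=\sum_{i,j=0}^{1}h_{kij}\,\Psi^{(i)}(A+B)\,\Psi^{(j)}(A-B)\qquad(k\ge1).\,}\tag{15}$$

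The $h_{kij}$ are algebraic in $a,b,R$ and polynomial in $\cos2\omega$. Eq. (14) produces them in finitely many steps.

For $k=1$, use $\Lambda_1(\vartheta)\phi=r(r\phi)''$, $r\sin f=b\sin E$ and eq. (6). This gives

$$H_1=-\tfrac12(X\cos^2\omega+Y\sin^2\omega),\qquad X=b^2\partial_aW,\qquad Y=\mathcal L_+\mathcal DW-X .\tag{16}$$

Here $X$ and $Y$ are the averages of $r^2(r\phi)''$ weighted by $\sin^2f$ and $\cos^2f$. Both are positive by eq. (2).

For $k=2$, the even part of $\sin^4(\omega+f)$ is

$$\cos^4\omega-(\cos2\omega+\cos4\omega)\cos^2f+\cos4\omega\cos^4f .$$

The required averages $N_j=\langle r^{-j}\Lambda_2(\vartheta)\phi\rangle$ are

$$\begin{aligned}
N_{-1}&=\mathcal L_+\mathcal D(\mathcal D-2)(\mathcal D+3)W,\qquad N_0=\Lambda_2(\mathcal D)W,\\
N_1&=\mathcal L_-(\mathcal D+1)(\mathcal D-2)(\mathcal D+3)W,\\
N_2&=6\,\mathcal L_-^2W+R^{-2}(\mathcal D^2+6\mathcal D-3)(\mathcal D+1)^2W,\\
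N_3&=-3\,\mathcal L_-^3W+R^{-2}\mathcal L_-(\mathcal D+9)(\mathcal D+1)^2W,
\end{aligned}\tag{17}$$

where $r^{-1}\vartheta=d/dr$ shortens $N_1$ and $N_3$. The multipole of degree $\ell$ is a polynomial of degree $\ell/2$ in $S$. Hence $H_0+H_1S+H_2S^2$ already contains the whole potential used in [1], at any orientation.

### 3.5 A series valid at all inclinations

The power series in $S$ need not converge up to $S=1$. We remove this restriction by the standard device of a conformal change of variable.

Let $\alpha=R/q$ for an inner ring and $\alpha=Q/R$ for an outer ring, and put $\lambda=(1/\alpha-\alpha)^2$. Along the orbit, $\kappa/(1-\kappa)\le4/\lambda$.

The Taylor coefficients of $F$ are $(\frac14)_k(\frac34)_k/k!^2$. They are the moments of the product of two independent beta variables with parameters $(\frac14,\frac34)$ and $(\frac34,\frac14)$. Hence $F(y)=\int_0^1d\nu(v)/(1-vy)$ for a probability measure $\nu$. Define

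$$t=\frac\lambda4\,\frac{v\kappa\sin^2(\omega+f)}{1-v\kappa}\in[0,1],\qquad d\sigma=\frac{4t}{\lambda}\,\frac{r\,d\nu(v)}{(1-v\kappa)\sqrt{r^2+R^2}}\,\frac{dE}{2\pi}\ge0 .$$

Since $1-v\kappa(1-\mu^2)=(1-v\kappa)(1+4tS/\lambda)$, eqs. (1) and (4) give

$$H=H_0-S\int\frac{d\sigma}{1+4tS/\lambda},\qquad H_{k+1}=-\left(-\frac4\lambda\right)^{k}\int t^k\,d\sigma .\tag{18}$$

Define $w\in[0,1)$ by $w/(1-w)^2=S/\lambda$. The generating function of the Chebyshev polynomials yields

$$\frac1{1+4tS/\lambda}=\frac{1-w}{1+w}\Big[1+2\sum_{j\ge1}T_j(1-2t)\,w^j\Big].$$

Inserting $T_j(1-2t)=\sum_{k=0}^j\frac{j}{j+k}\binom{j+k}{2k}(-4t)^k$ and integrating, we obtain

$$\boxed{\,H=H_0+S\,\frac{1-w}{1+w}\Big[H_1+2\sum_{j\ge1}C_jw^j\Big],\qquad C_j=\sum_{k=0}^j\frac{j}{j+k}\binom{j+k}{2k}\lambda^kH_{k+1}.\,}\tag{19}$$

Every $C_j$ has the form (15). Since $C_j=-\int T_j(1-2t)\,d\sigma$, we have $|C_j|\le|H_1|$. Stopping after $j=N$ therefore leaves an error

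$$|\delta H|\le2S\,|H_1|\,w^{N+1},\qquad w\le\alpha^2 .\tag{20}$$

The last inequality holds because $w$ increases with $S$ and equals $\alpha^2$ at $S=1$. The usual bound on the multipole series has ratio $\alpha^2$, so $w$ is smaller for every non-polar orbit. For Mars and an ecliptic ring at 1 au, $\alpha^2=0.52$ while $w=0.0024$.

Both $t$ and the density of $\sigma$ depend smoothly on the elements, and $|T_j'|\le j^2$. The first derivatives of $C_j$ are therefore $O(j^2)$, locally uniformly. Eq. (19) can thus be differentiated term by term in eq. (5).

### 3.6 The precessions near the plane of the ring

The remaining term is $H_0=\langle r\phi\rangle$, and eq. (6) gives $\partial_bH_0=-b\,\partial_aW$. Only $\dot{\mathcal M}$ needs $H_0$ itself, which equals $a\phi(a)+\int_b^a\beta\,\partial_aW(a,\beta)\,d\beta$.

For $I=0$, eq. (5) now reads $\dot\varpi=\epsilon\,ab\,\partial_aW$. Since $a\,\partial_aA=\tan A$, eq. (12) gives

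$$\boxed{\,\dot\varpi=n\frac{m_{\rm r}}{M}\,\Gamma,\qquad \Gamma=\frac{b}{\sqrt{R^2+b^2}}\,\mathrm{Re}\Big\{\tan A\,\big[\Psi'(A+B)\Psi(A-B)+\Psi(A+B)\Psi'(A-B)\big]\Big\}.\,}\tag{21}$$

For $R<q$ or $R>Q$, both arguments lie in $(0,\pi)$, where $\Psi$ and $\Psi'$ are positive. Hence $\Gamma>0$.

As $I\to0$, eqs. (5) and (16) give $\dot\varpi=\epsilon X/\eta$ and $\dot\Omega=-(\epsilon/\eta)(X\cos^2\omega+Y\sin^2\omega)$. Therefore

$$\dot\omega=(\epsilon/\eta)\,[2X\cos^2\omega+(X+Y)\sin^2\omega]>0 .$$

Integrating $d\omega/\dot\omega$ over one cycle gives the mean frequencies

$$\overline{\dot\omega}=\frac\epsilon\eta\sqrt{2X(X+Y)},\qquad \overline{\dot\Omega}=\frac\epsilon\eta\Big[X-\sqrt{2X(X+Y)}\Big].\tag{22}$$

The vertical stability of these planar orbits is known [17]. Eq. (22) supplies their frequencies in finite form at any eccentricity.

## 4. The inner ring: $R<q$

By eq. (10) and the symmetry $R\to b^2/R$, eq. (21) is the sum of

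$$\Gamma=\frac ab\sum_\ell P_\ell(0)^2P_\ell'\!\left(\frac ab\right)\left(\frac Rb\right)^\ell=\frac{3R^2}{4a^2\eta^4}\left[1+\frac{15}{8}\,\frac{1+\frac34e^2}{\eta^4}\,\frac{R^2}{a^2}+\cdots\right].\tag{23}$$

The two displayed terms are those of [1]. Eq. (16) gives $X=Y=3aR^2/(4b^3)$ at lowest order, which reproduces the nodal rate found there.

### 4.1 The rings at 0.02 and 0.13 au

For Mercury ($a=0.3871$ au, $e=0.2056$), the higher terms are negligible at $R=0.02$ au. At $R=0.13$ au they raise $\Gamma$ from 0.114 to 0.119.

### 4.2 The ring at 1 au

For Mars ($a=1.5237$ au, $e=0.0934$), eq. (8) gives $A=1.17596$ and $B=1.16560$. Then

$$\Psi(A+B)=1.3793,\quad \Psi'(A+B)=0.5009,\quad \Psi(A-B)=1.0000,\quad \Psi'(A-B)=0.00097 .$$

Hence $\Gamma=1.006$, against 0.601 at fourth order. The omitted terms total 0.41, more than the last term retained in [1], which is 0.27.

The precession is $3.49\times10^{-20}$ mas cty⁻¹ per kilogram of ring. The INPOP10a allowance then gives

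$$m_{\rm r}\le3.2\times10^{18}\ {\rm kg}=5.3\times10^{-7}\,m_\oplus .\tag{24}$$

For EPM2011, the upper end of the interval is 0.017 mas cty⁻¹. We add 0.03 for the retrograde Lense–Thirring precession, which was not modeled [15], and 0.01 for the uncertainty in the solar oblateness. Both figures are from [1]. The resulting allowance of 0.057 mas cty⁻¹ gives

$$m_{\rm r}\le1.6\times10^{18}\ {\rm kg}=2.7\times10^{-7}\,m_\oplus .$$

## 5. The outer ring: $R>Q$

Here eq. (21) is the sum of

$$\Gamma=\frac aR\sum_\ell P_\ell(0)^2P_\ell'\!\left(\frac ab\right)\left(\frac bR\right)^\ell=\frac{3\eta a^3}{4R^3}\left[1+\frac{15}8\left(1+\tfrac34e^2\right)\frac{a^2}{R^2}+\cdots\right],\tag{25}$$

again in agreement with [1]. As $e\to0$ we have $A\to B$, and eq. (21) becomes

$$\Gamma=\frac{\alpha\,[(1+\alpha^2)\mathsf E(\alpha)-(1-\alpha^2)\mathsf K(\alpha)]}{\pi(1-\alpha^2)^2}=\tfrac14\alpha^2b_{3/2}^{(1)}(\alpha),$$

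which is the Laplace–Lagrange rate [16].

### 5.1 The ring at 1 au

For Venus ($a=0.7233$ au, $e=0.007$), $\Gamma=1.16$, against 0.562 at fourth order. The limit becomes $1.4\times10^{19}$ kg, so Mars remains the better probe.

### 5.2 The minor asteroids and the Trans-Neptunian Objects

For Mars, $\Gamma=0.236$ at $R=2.80$ au and $\Gamma=0.142$ at $R=3.14$ au. These exceed the fourth-order values by 26% and 16%. For Saturn and $R=43$ au, the correction is below 1%.

## 6. The crossed ring: $q<R<Q$

A coplanar orbit now meets the ring. The quantity $\epsilon\Gamma$ is then the contribution of one annulus to the precession caused by a smooth flat disc.

Smoothing $\phi$ and passing to the limit shows that $\partial_bH_0=-b\,\partial_aW$ holds in the sense of distributions. By eq. (12), $W$ is continuous, and so is $H_0=RW+\langle(r-R)\phi\rangle$. Moreover, $\partial_aW$ is continuous away from $R=q$ and $R=Q$. The identity thus holds pointwise there, and eq. (21) remains valid with $A=\pi/2+i\tau$.

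To find its sign, exchange the roles of $r$ and $R$ in $\hat\phi$. For $z$ in the first quadrant,

$$\frac2\pi\int_0^{\pi/2}\frac{d\psi}{\sqrt{z^2-R^2\sin^2\psi}}=\int_{-R}^R\frac{\varrho(x)\,dx}{z-x},$$

where $\varrho$ is the probability density of $R\sin\psi\cos\chi$ for independent uniform angles. Explicitly,

$$\varrho(x)=\frac2{\pi^2}\int_{|x|}^R\frac{dy}{\sqrt{(R^2-y^2)(y^2-x^2)}}=\frac2{\pi^2}\int_0^{\pi/2}\frac{d\psi}{\sqrt{x^2\cos^2\psi+R^2\sin^2\psi}} .$$

The last form shows that $x\varrho(x)$ increases for $x>0$.

Put $z=r+i\delta$, average over $E$, and let $\delta\to0^+$. The real part of the left side tends to $W$, as in Section 3.3. On the right,

$$\langle(z-x)^{-1}\rangle=[(q+i\delta-x)(Q+i\delta-x)]^{-1/2},$$

which is dominated by $|(q-x)(Q-x)|^{-1/2}$. Its limit is positive for $x<q$ and purely imaginary for $q<x<R$. Only the range $-R<x<q$ therefore contributes to $W$.

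We split this range at zero, put $x=qv$ on the positive part, and use $qQ=b^2$:

$$W=\int_0^R\frac{\varrho(x)\,dx}{\sqrt{x^2+2ax+b^2}}+\int_0^1\frac{q\,\varrho(qv)\,dv}{\sqrt{(1-v)(b^2-q^2v)}} .\tag{26}$$

At fixed $b$, the first integral has a strictly negative derivative with respect to $a$. The second integrand increases with $q$, while $q=a-\sqrt{a^2-b^2}$ decreases with $a$. Hence $\partial_aW<0$. Together with Section 3.6, this proves that for every $0<e<1$

$$\boxed{\,\dot\varpi>0\ \text{ if }\ R<q\ \text{ or }\ R>Q,\qquad \dot\varpi<0\ \text{ if }\ q<R<Q.\,}\tag{27}$$

Eq. (21) also describes the change of sign. As $R$ approaches $q$ or $Q$ from outside the interval, $\Gamma$ diverges like $\tan A$, that is, as the inverse square root of the gap. From inside, $\tan A=i\coth\tau$ multiplies a function whose imaginary part is $O(\tau)$, so $\Gamma$ has a finite limit.

The kernel is therefore locally integrable. A flat disc of smooth density and finite mass gives

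$$\dot\varpi=\frac nM\int\Gamma(R)\,dm_{\rm r}(R)$$

at any eccentricity $0<e<1$, with no softening length. Apsidal regression inside discs is familiar for particular density laws [18]. Eq. (27) shows that, for any density law, the retrograde contribution comes exactly from the matter between pericenter and apocenter.

## 7. Summary and conclusions

We reduced the secular action of a circular ring to derivatives of one product of two complete elliptic integrals, apart from a single quadrature in the mean anomaly. The coplanar precession is given exactly by eq. (21), and its sign by eq. (27). For inclined orbits that stay inside or outside the ring's radius, eqs. (15) and (19) give an expansion with finite terms that converges at every inclination.

Table 1 collects the Solar System values. They are direct evaluations of the formulas above, and the mass limits carry the caveats of Section 2.

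**Table 1.** Coplanar precession coefficients, and mass limits for the INPOP10a allowances. The limits printed in [1] for Venus and the asteroid rings are tighter than its displayed formula gives; they correspond to keeping one more term of eq. (25).

| $R$ (au) | Planet | $\Gamma$, fourth order | $\Gamma$, exact | Limit in [1] (kg) | Limit here (kg) |
|---|---|---|---|---|---|
| 0.02 | Mercury | 0.0022 | 0.0022 | $8.3\times10^{20}$ | unchanged |
| 0.13 | Mercury | 0.114 | 0.119 | $1.6\times10^{19}$ | $1.55\times10^{19}$ |
| 1 | Mars | 0.601 | 1.006 | $5.3\times10^{18}$ | $3.2\times10^{18}$ |
| 1 | Venus | 0.562 | 1.16 | $2.1\times10^{19}$ | $1.4\times10^{19}$ |
| 2.80 | Mars | 0.188 | 0.236 | $1.46\times10^{19}$ | $1.35\times10^{19}$ |
| 3.14 | Mars | 0.123 | 0.142 | $2.33\times10^{19}$ | $2.23\times10^{19}$ |
| 43 | Saturn | 0.0091 | 0.0091 | $4.0\times10^{22}$ | unchanged |

With EPM2011, the limit at 1 au is about three times tighter than in [1]. A factor of 1.7 comes from the exact formula, and the rest from the later data. Within the coplanar model, eq. (27) also shows that another ring could mask the signal only if it lay between the planet's perihelion and aphelion.
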